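\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optical Nonlinear Dirac Equations.\\ Spectrally Stable Leptons of Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kovachev's Nonlinear Dirac Equations (NDE) in three dimensions, in which the Kerr term acts on the upper spinor only. Smooth, exponentially localized solutions with spin $j=\pm1/2$ are obtained for every frequency $\omega$ in the gap $(-1,1)$. Their spectral stability against arbitrary perturbations is decided for all $\omega\ge0$. The solutions of both spins are stable for $0\le\omega\le2-\sqrt{3/2}$ and have exactly one pair of nonreal eigenvalues above this value. For every power nonlinearity between linear and quintic, the Vakhitov--Kolokolov condition is shown to be necessary and sufficient in the upper half of the gap. At every frequency in the lower half it fails to be sufficient for some power. No smallness assumption, spectral hypothesis or numerical computation is used.
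\end{abstract}

\section{Introduction}

Localized solutions of nonlinear Dirac equations have long served as classical models of particles, and their existence is well understood \cite{CV,ES}. Their stability is much harder. For ground states of the Nonlinear Schr\"odinger Equation it is decided by the Vakhitov--Kolokolov (VK) condition, which says that the charge decreases with the frequency \cite{VK,W}. For Dirac equations the energy has infinitely many negative directions, and waves of opposite energy can combine into oscillatory instabilities which the VK condition does not detect \cite{BPZ}. In one dimension there is a stability theorem for the integrable Thirring model \cite{PS}, and there are partial results for the Soler model \cite{ARSV}. In three dimensions the strongest result known to us is that of Boussa\"{\i}d and Comech \cite{BC}. It gives spectral stability of Soler waves of small amplitude, for powers at or slightly below the charge-critical one. The cubic nonlinearity lies above this power, and its small waves are unstable \cite{CGG}. The evidence that larger cubic waves are stable is numerical \cite{CM,CRR}.

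Kovachev \cite{Kov} derived a Dirac system from the amplitude Maxwell equations of a Kerr medium. He observed that only one spinor carries the nonlinearity, so that the other can be eliminated, and he found exact vortices with $j=\pm1/2$, which he called optical leptons. The modulus of their upper spinor is $\sqrt2/r$. They are therefore singular at the origin and have infinite charge. Their stability was left to later work, with the suggestion that only $j=+1/2$ is stable.

In this paper we obtain regular leptons of finite energy and find the exact threshold of their spectral stability. Their construction is a short consequence of Kovachev's elimination. The main result is the stability theorem. To our knowledge it is the first proof of spectral stability for solitary waves of a cubic Dirac equation in three dimensions with translation symmetry. The proof rests on a monotonicity formula, weighted by a Hankel function, which prevents a perturbation from radiating equal fluxes of positive and negative energy. The formula is in the spirit of Sonin's classical argument (see \cite{KV} for another use of it for solitons). We combine it with a deformation of the coupling constant through complex values. Real deformations of the coupling were used for the Soler model in \cite{ARSV}.

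\section{The NDE and conditions for finite energy}

For spinors $\eta,\phi:\mathbb R^3\to\mathbb C^2$, the stationary NDE of \cite{Kov} are
\begin{equation}\label{stat}
(\vec\sigma\cdot\nabla)\phi=-i(\nu_1+\gamma|\eta|^2)\eta,\qquad
(\vec\sigma\cdot\nabla)\eta=-i\nu_2\phi .
\end{equation}
Here $\vec\sigma$ are the Pauli matrices, $\nu_1=\alpha_1+\Delta\alpha$, $\nu_2=\delta\Delta\alpha-\alpha_2$ and $\delta>0$. The amplitudes depend on time as $\exp(i\Delta\alpha\,t)$. Restoring the time derivatives gives
\begin{equation}\label{phys}
\partial_t\eta+i\alpha_1\eta+i\gamma|\eta|^2\eta+(\vec\sigma\cdot\nabla)\phi=0,\qquad
\delta\,\partial_t\phi-i\alpha_2\phi+(\vec\sigma\cdot\nabla)\eta=0 .
\end{equation}
All our statements concern this spinor system.

Eliminating $\phi$ from (\ref{stat}) gives $\Delta\eta+\nu_1\nu_2\eta+\nu_2\gamma|\eta|^2\eta=0$. For a solution in $H^1$, the energy and Pohozaev identities \cite{BL} yield
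\[
\|\nabla\eta\|_2^2=-3\nu_1\nu_2\|\eta\|_2^2,\qquad
\nu_2\gamma\|\eta\|_4^4=-4\nu_1\nu_2\|\eta\|_2^2 .
\]
Nonzero solutions in $H^1$ thus require $\nu_1\nu_2<0<\nu_2\gamma$. The second inequality is the one used in \cite{Kov}. The first places the frequency in the gap of the linear spectrum. Together they imply
\begin{equation}\label{sign}
\gamma(\delta\alpha_1+\alpha_2)<0,
\end{equation}
which we assume from now on. For positive $\alpha_1,\alpha_2$ it means a negative Kerr coefficient.

We pass to $\sqrt\delta\,\phi$ and $\sqrt\delta\,x$, and remove the factor $\exp(-i(\alpha_1-\alpha_2/\delta)t/2)$. If $\gamma>0$ we also change the signs of $t$ and $\phi$. After a rescaling, (\ref{phys}) becomes the case $q=1$ of
\begin{equation}\label{nde}
i\partial_t\eta=\mathcal D\phi+\eta-|\eta|^{2q}\eta,\qquad
i\partial_t\phi=\mathcal D\eta-\phi,\qquad \mathcal D=-i\vec\sigma\cdot\nabla .
\end{equation}
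We treat all powers $0<q<2$.

\section{Regular solutions with spin $j=\pm1/2$}

Let $Q$ be the positive radial solution in $H^1(\mathbb R^3)$ of $-\Delta Q+Q=Q^{2q+1}$. Put
\[
V=Q^{2q},\qquad L_\zeta=-\Delta+1-(1+2\zeta)V .
\]
We use the following known facts \cite{BL,Kw,W,CGNT}. The function $Q$ is unique, smooth and strictly decreasing, and it decays exponentially with its gradient. The operator $L_0$ is nonnegative, with kernel spanned by $Q$. The operator $L_q$ has exactly one negative eigenvalue, which is simple and has a radial eigenfunction. Its kernel is spanned by the $\partial_iQ$. Finally,
\[
\|\nabla Q\|^2=\tau\|Q\|^2,\qquad \tau=\frac{3q}{2-q}.
\]

For $-1<\omega<1$ put $U(r)=(1-\omega)^{1/(2q)}Q(\sqrt{1-\omega^2}\,r)$, and let $\chi\in\mathbb C^2$ be a unit vector. Since $\mathcal D^2=-\Delta$, substitution shows that
\begin{equation}\label{sol}
\eta=e^{-i\omega t}U(r)\chi,\qquad
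\phi=-ie^{-i\omega t}\,\frac{U'(r)}{1+\omega}\,\frac{\vec\sigma\cdot x}{r}\,\chi
\end{equation}
solves (\ref{nde}). For $\chi=(1,0)$ and $\chi=(0,1)$ the angular factor of $\phi$ is
\[
\begin{pmatrix}\cos\vartheta\\ e^{i\varphi}\sin\vartheta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}e^{-i\varphi}\sin\vartheta\\ -\cos\vartheta\end{pmatrix}.
\]
These are the two vortex spinors of \cite{Kov}, with $\ell=1$ and spin projection $\pm1/2$. Here they appear in the lower component.

The solutions (\ref{sol}) are smooth and exponentially localized, so their energy and charge are finite. With
\[
\rho=\frac{1+\omega}{1-\omega}=-\frac{\nu_2}{\delta\nu_1},
\]
the charge $\mathcal N=\int(|\eta|^2+|\phi|^2)\,dx$ equals
\[
\mathcal N(\omega)=(1-\omega)^{1/q}(1-\omega^2)^{-3/2}(1+\tau/\rho)\|Q\|^2 .
\]
Differentiation gives
\begin{equation}\label{Pi}
\frac{\mathcal N'}{\mathcal N}=\frac{\Pi(\rho)}{2(1-\omega)\rho(\rho+\tau)},\qquad
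\Pi(\rho)=\Big(3-\frac2q\Big)\rho^2-6\rho-5\tau .
\end{equation}
Note that $\Pi(\rho)<0$ for $0<\rho\le1$, that is, for $\omega\le0$.

Add perturbations $e^{-i\omega t}f$ and $e^{-i\omega t}g$ to $\eta$ and $\phi$. To first order,
\begin{equation}\label{lin}
\begin{aligned}
i\partial_tf&=\mathcal Dg+(1-\omega-U^{2q})f-qU^{2q}(\chi^*f+\chi^T\bar f)\chi,\\
i\partial_tg&=\mathcal Df-(1+\omega)g .
\end{aligned}
\end{equation}
As usual we replace $\bar f,\bar g$ by independent unknowns $\tilde f,\tilde g$ obeying the conjugate equations. This gives a system $i\partial_t\Psi=\mathcal H\Psi$ in $L^2(\mathbb R^3;\mathbb C^8)$, where $\mathcal H$ has domain $H^1$. The solution is called \emph{spectrally stable} if the spectrum of $\mathcal H$ is real.

\begin{theorem}\label{T1}
Let $0<q<2$, $0\le\omega<1$, and let $\chi$ be any unit spinor. The solution (\ref{sol}) is spectrally stable if and only if $\mathcal N'(\omega)\le0$. If $\mathcal N'(\omega)>0$, the nonreal spectrum of $\mathcal H$ consists of exactly two points $\pm iy$.

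Thus for $q\le2/3$ all these solutions are spectrally stable. For $q>2/3$ they are spectrally stable exactly when
\[
\frac{1+\omega}{1-\omega}\le\frac{q}{3q-2}\left(3+2\sqrt{\frac{3(3q-1)}{2-q}}\right).
\]
In the Kerr case $q=1$ this is the interval $0\le\omega\le2-\sqrt{3/2}$.
\end{theorem}

\begin{theorem}\label{T2}
For every $\omega\in(-1,0)$ there is a power $q\in(0,1)$ for which $\mathcal H$ has an eigenvalue with nonzero real and imaginary parts, although $\mathcal N'(\omega)<0$.
\end{theorem}

The explicit formulas in Theorem \ref{T1} follow from (\ref{Pi}). The rest of it is proved in Sections \ref{S4}--\ref{S6}. Theorem \ref{T2} is proved in Section \ref{S7}.

\section{Radial equations for the perturbations}\label{S4}

The operator $\mathcal H$ is a relatively compact perturbation of a self-adjoint operator. Its nonreal spectrum therefore consists of eigenvalues. Let $\lambda$ be one of them. Then
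\[
g=\frac{\mathcal Df}{1+\omega+\lambda},\qquad \tilde g=\frac{\overline{\mathcal D}\tilde f}{1+\omega-\lambda},
\]
and $f,\tilde f\in H^2$. Put $\lambda=(1+\omega)\mu$, take $\sqrt{1-\omega^2}\,x$ as the new space variable, and define
\[
\mathcal L(\mu)=\frac{-\Delta}{1+\mu}+1-\rho\mu-V .
\]
For nonreal $\mu$ this operator is injective, because
\begin{equation}\label{imL}
\Im\langle a,\mathcal L(\mu)a\rangle=-\Im\mu\left(\frac{\|\nabla a\|^2}{|1+\mu|^2}+\rho\|a\|^2\right).
\end{equation}
The component of $f$ orthogonal to $\chi$ is annihilated by $\mathcal L(\mu)$. The component of $\tilde f$ orthogonal to $\bar\chi$ is annihilated by $\mathcal L(-\mu)$. Both therefore vanish. The remaining components $a=\chi^*f$ and $b=\chi^T\tilde f$ satisfy
\begin{equation}\label{ab}
\mathcal L(\mu)a=\zeta V(a+b),\qquad \mathcal L(-\mu)b=\zeta V(a+b)
\end{equation}
with $\zeta=q$. Conversely, a nonzero $H^2$ solution of (\ref{ab}) with $\zeta=q$ gives an eigenfunction. The spinor $\chi$ has disappeared, so the two spins have the same nonreal spectrum.

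We shall let $\zeta$ vary, and also replace $V$ by $\theta V$ with $0\le\theta\le1$. Expand in spherical harmonics. In the sector $\ell$, let $X=(a,b)^T$ now denote $r$ times the radial factors. Then
\begin{equation}\label{ode}
(A-k^2)X=VTMX,\qquad A=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2},
\end{equation}
where
\begin{gather*}
T=\diag(1+\mu,1-\mu),\qquad M=\theta\begin{pmatrix}1+\zeta&\zeta\\ \zeta&1+\zeta\end{pmatrix},\qquad k=\diag(k_1,k_2),\\
k_1^2=(\mu+1)(\rho\mu-1),\qquad k_2^2=(\mu-1)(\rho\mu+1).
\end{gather*}
Let $\Omega$ be the complex plane with the real rays $|\mu|\ge\min(1,1/\rho)$ removed. In $\Omega$ we have $k_j^2\notin[0,\infty)$, and we choose $\Im k_j>0$. On the rays we take limits from above. Then $k_1\ge0$ for $\mu\ge1/\rho$, and $k_2\ge0$ for $\mu\ge1$.

Let $\hat\jmath(x)=xj_\ell(x)$ and $\hat h(x)=ixh^{(1)}_\ell(x)$ be the Riccati--Bessel and Riccati--Hankel functions. For a scalar $\kappa$ with $\Im\kappa\ge0$, the outgoing Green function of $A-\kappa^2$ and its standard bound \cite[Ch.~12]{Newton} are
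\begin{equation}\label{G}
G_\kappa(r,s)=\frac{\hat\jmath(\kappa r_<)\hat h(\kappa r_>)}{\kappa},\qquad
|G_\kappa(r,s)|\le\frac{C_\ell\,r_<}{1+|\kappa|r_<}\,e^{-|r-s|\Im\kappa}.
\end{equation}
Here $r_<=\min(r,s)$, $r_>=\max(r,s)$, and $G_0$ is defined by continuity. With $G=\diag(G_{k_1},G_{k_2})$ we introduce the regularized determinant \cite[Ch.~9]{Simon}
\[
d_\ell(\mu;\theta,\zeta)={\det}_2\big(I-V^{1/2}TGV^{1/2}M\big).
\]
By (\ref{G}), the operator inside is Hilbert--Schmidt and depends continuously on $(\mu,\theta,\zeta,\rho)$, up to the real $\mu$ axis from above. The determinant is holomorphic in $\mu\in\Omega$ and in $\zeta$. Exchanging $a$ and $b$ shows that it is even in $\mu$. For real $\zeta$, it takes conjugate values at conjugate points of $\Omega$.

The determinant vanishes exactly when
\begin{equation}\label{LS}
X=TGVMX
\end{equation}
has a nonzero bounded solution, which we call \emph{outgoing}. Such a solution satisfies (\ref{ode}). At the origin,
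\[
X=r^{\ell+1}(X_0+o(1)),\qquad X'=(\ell+1)r^\ell(X_0+o(1)).
\]
At infinity its $j$th component is exponentially small if $\Im k_j>0$. Up to an exponentially small error, it is a multiple of $\hat h(k_jr)$ if $k_j>0$, and of $r^{-\ell}$ if $k_j=0$. These asymptotics may be differentiated.

The nonreal eigenvalues of $\mathcal H$ are thus the numbers $(1+\omega)\mu$, where $\mu$ is a nonreal zero of $d_\ell(\,\cdot\,;1,q)$ for some $\ell$.

\section{Absence of oscillatory instabilities for $\omega>0$}\label{S5}

We fix $\ell$ and examine the boundary of the first quadrant of the $\mu$ plane in three pieces.

\begin{lemma}\label{L1}
Fix $\rho>0$ and let $\theta,\zeta$ range over a bounded set. There is $R>1$ such that $d_\ell\ne0$ for $|\mu|\ge R$, $\Re\mu\ge0$, $\Im\mu\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are outgoing solutions $X_n$ with $\sup|X_n|=1$, $|\mu_n|\to\infty$ and $M_n\to M$. We have $k_j=\sqrt\rho\,\mu+O(1)$. By (\ref{G}), the kernel of $TG$ is bounded by $C\exp(-|r-s|\min_j\Im k_j)$. Hence (\ref{LS}) shows that $\Im\mu_n$ is bounded and that
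\begin{equation}\label{low}
\int_0^\infty V|X_n|\,dr\ge c>0 .
\end{equation}
Put $p_n=\sqrt\rho\,\Re\mu_n\to\infty$. Along a subsequence $k-p_nI\to\Lambda$, a diagonal matrix with $\Im\Lambda\ge0$. For fixed $r,s>0$ the Bessel asymptotics give
\[
TG(r,s)=C_*\big(e^{ik|r-s|}-(-1)^\ell e^{ik(r+s)}\big)+o(1),\qquad C_*=\frac{i}{2\sqrt\rho}\diag(1,-1).
\]
By dominated convergence, $X_n=e^{ip_nr}X_n^++e^{-ip_nr}X_n^-+o(1)$ pointwise and boundedly, where
\begin{align*}
X_n^-(r)&=C_*\int_r^\infty e^{i\Lambda(s-r)}VM\,e^{ip_ns}X_n\,ds,\\
X_n^+(r)&=C_*\int_0^r e^{i\Lambda(r-s)}VM\,e^{-ip_ns}X_n\,ds-(-1)^\ell e^{i\Lambda r}X_n^-(0).
\end{align*}
The functions $X_n^\pm$ are uniformly bounded and uniformly Lipschitz. A subsequence converges locally uniformly to limits $X^\pm$. By the Riemann--Lebesgue lemma,
\[
X^-(r)=C_*\int_r^\infty e^{i\Lambda(s-r)}VMX^-\,ds ,
\]
so $X^-=0$ by Gronwall's inequality. Then $X^+$ solves the corresponding homogeneous Volterra equation on $(0,r)$, and $X^+=0$. Thus $X_n\to0$ pointwise, which contradicts (\ref{low}).
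\end{proof}

On the ray $\mu>1$ both components radiate. Their fluxes have opposite signs and can cancel, so flux conservation alone does not exclude a zero there. The next lemma is the central step.

\begin{lemma}\label{L2}
If $\rho>1$, $\theta\ge0$ and $\zeta\ge0$, then $d_\ell\ne0$ for real $\mu\ge1$.
\end{lemma}

\begin{proof}
Let $\mu>1$ and put $S=T^{-1}$. The first diagonal entry of $S$ is positive and the second is negative. Also
\[
k_1^2-k_2^2=2(\rho-1)\mu>0 .
\]
Suppose that $X$ is outgoing, with $X_j=c_je^{ik_jr}+o(1)$ at infinity. The flux $\Im(X^*SX')$ is constant and vanishes at the origin. Therefore
\[
\frac{k_1|c_1|^2}{\mu+1}=\frac{k_2|c_2|^2}{\mu-1}=:J .
\]
If $J=0$, then $X$ and $X'$ tend to zero at infinity. Since $X''+k^2X=O(r^{-2})X$, Gronwall's inequality gives $X=0$. Hence $J>0$.

Multiply $X$ by a phase so that the first component of $X_0$ is purely imaginary. Then $Y=\Re X$ is a real solution of (\ref{ode}), and its leading coefficient at the origin has the form $Y_0=(0,y_0)^T$. Define
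\[
h(r)=\hat h(k_2r),\qquad Z=hY'-h'Y,\qquad
B=\diag\Big(\frac{k_1^2-k_2^2}{\mu+1},\,0\Big)+VM .
\]
Since $M\ge0$ and $V'\le0$, we have $B\ge0$ and $B'\le0$. The equation $Ah=k_2^2h$ and (\ref{ode}) give $SZ'=-hBY$. Consider
\[
F=Z^*SZ+|h|^2\,Y\cdot BY .
\]
We have $(Z^*SZ)'=-2|h|^2\,Y'\cdot BY+(|h|^2)'\,Y\cdot BY$, and so
\begin{equation}\label{mono}
F'=2(|h|^2)'\,Y\cdot BY+|h|^2\,Y\cdot B'Y .
\end{equation}
By \cite[\S10.49(iv)]{DLMF},
\[
|\hat h(x)|^2=\sum_{n=0}^\ell\frac{(2n)!\,(\ell+n)!}{4^n(n!)^2(\ell-n)!}\,x^{-2n},
\]
which is nonincreasing. Therefore $F'\le0$.

At the origin $h\sim\mathrm{const}\cdot r^{-\ell}$. So $Z$ tends to a multiple of $Y_0$, while $|h|^2Y\cdot BY\to0$. This gives $F(0+)\le0$. At infinity $|h|\to1$ and $h'/h\to ik_2$, so
\[
F(\infty)=\lim_{r\to\infty}\sum_jS_{jj}\big(Y_j'^2+k_j^2Y_j^2\big)
=\frac{k_1^2|c_1|^2}{\mu+1}-\frac{k_2^2|c_2|^2}{\mu-1}=(k_1-k_2)J>0 .
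\]
This contradicts $F'\le0$.

If $\mu=1$, then (\ref{LS}) gives $b=0$. The function $a$ solves a real scalar equation with $k_1>0$. Its flux $k_1|c_1|^2$ vanishes, so $a=0$ as before.
\end{proof}

On the rest of the boundary there may be eigenvalues, including embedded ones. A complex coupling removes all of them.

\begin{lemma}\label{L3}
If $\rho>1$, $0<\theta<1$ and $\Im\zeta>0$, then $d_\ell\ne0$ for $\mu\in[0,1)$ and for $\mu\in i(0,\infty)$.
\end{lemma}

\begin{proof}
Let $X$ be outgoing. Put $u=a+b$ and $\mathcal L_\pm=A/(1\pm\mu)+1\mp\rho\mu-\theta V$. The equations are
\[
\mathcal L_+a=\mathcal L_-b=\theta\zeta Vu .
\]

For $\mu\in[0,1)$, multiply them by $\bar a$ and $\bar b$ respectively, add, and integrate. Since $b$ decays exponentially, the imaginary part is
\[
\theta\,\Im\zeta\int_0^\infty V|u|^2\,dr=-\frac1{1+\mu}\lim_{r\to\infty}\Im(\bar aa')\le0 .
\]
So $u=0$ and $\mathcal L_-b=0$. But $\mathcal L_-\ge L_0+(1-\theta)V$ has a strictly positive form. Hence $b=a=0$.

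For imaginary $\mu$ we have $\mathcal L_-=\mathcal L_+^*$. Therefore
\[
\theta\zeta\int_0^\infty V|u|^2\,dr=\langle b,\mathcal L_+a\rangle+\langle a,\mathcal L_+^*b\rangle
\]
is real, and again $u=0$. Identity (\ref{imL}), which also holds with $\theta V$, gives $a=b=0$.
\end{proof}

\begin{proposition}\label{P1}
If $\rho>1$ and $\zeta\ge0$, every nonreal zero of $d_\ell(\,\cdot\,;1,\zeta)$ is purely imaginary.
\end{proposition}

\begin{proof}
Choose $R$ by Lemma \ref{L1} for all $\theta\in[0,1]$ and all couplings $\zeta+i\epsilon$ with $0\le\epsilon\le1$. By Lemma \ref{L2} and compactness, $d_\ell(\mu;\theta,\zeta+i\epsilon)\ne0$ for $(\mu,\theta)\in[1,R]\times[0,1]$ when $\epsilon>0$ is small. With Lemma \ref{L3}, this function has no zeros on the boundary of the quarter disc of radius $R$ for $0\le\theta<1$.

By the argument principle, the number of zeros inside is independent of $\theta\in[0,1)$. It is zero, because $d_\ell=1$ at $\theta=0$. Now let $\theta\to1$ and $\epsilon\to0$. The limit is not identically zero, by Lemma \ref{L1}. By Hurwitz's theorem it has no zeros in the open first quadrant. The symmetries of $d_\ell$ give the other quadrants.
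\end{proof}

\section{The threshold of stability}\label{S6}

Let $\rho>1$, $\theta=1$ and $0\le\zeta\le q$. By Proposition \ref{P1} and Lemma \ref{L1}, the zeros of $d_\ell$ in the upper half-plane lie on a fixed segment $i(0,R)$. They are finite in number, since $d_\ell$ is holomorphic at $0$. Let $n_\ell(\zeta)$ count them with multiplicity. By (\ref{imL}), $n_\ell(0)=0$. By Rouch\'e's theorem, $n_\ell$ is lower semicontinuous.

Call $\zeta_0$ \emph{regular} if some punctured disc $0<|\mu|<\epsilon$ is free of zeros for all $\zeta\in[0,q]$ near $\zeta_0$. The argument principle, applied to a thin rectangle around $i[\epsilon/2,R]$, shows that $n_\ell$ is constant near a regular point.

Put $z=\mu^2$, $u=a+b$, $v=a-b$, and
\[
K=\frac{-\Delta}{1-z},\qquad P=K+\rho,\qquad P_0=-\Delta+\rho .
\]
Adding and subtracting the equations (\ref{ab}) gives
\begin{equation}\label{uv}
(L_\zeta+zK)u=\mu Pv,\qquad (L_0+zK)v=\mu Pu .
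\end{equation}

\medskip\noindent\emph{The sectors $\ell\ge1$.} Here $L_q\ge0$. So $L_0$ and $L_\zeta=L_q+2(q-\zeta)V$ are injective for $\zeta<q$, and $d_\ell(0;1,\zeta)\ne0$. Every $\zeta<q$ is regular, and $n_\ell=0$ on $[0,q)$. Lower semicontinuity gives $n_\ell(q)=0$.

\medskip\noindent\emph{The sector $\ell=0$.} We work with radial functions on $\mathbb R^3$. For $0<\zeta\le q$ we have $\langle Q,L_\zeta Q\rangle<0$. The second min-max value of $L_\zeta$ is at least that of $L_q$, which is positive. Hence $L_\zeta$ is invertible, and we may define
\[
\Gamma(\zeta)=\|\nabla Q\|^2-\langle P_0Q,L_\zeta^{-1}P_0Q\rangle .
\]
Its derivative is $-2\|V^{1/2}L_\zeta^{-1}P_0Q\|^2<0$. As $\zeta\to0+$, the lowest eigenvalue of $L_\zeta$ tends to $0$ from below, and its eigenfunction tends to a multiple of $Q$. Since $\langle Q,P_0Q\rangle>0$, it follows that $\Gamma(\zeta)\to+\infty$.

To evaluate $\Gamma(q)$ we use
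\begin{gather*}
L_q(x\cdot\nabla Q)=-2\Delta Q,\qquad L_q(Q/q+x\cdot\nabla Q)=-2Q,\\
\langle Q,x\cdot\nabla Q\rangle=-\tfrac32\|Q\|^2,\qquad
\langle-\Delta Q,x\cdot\nabla Q\rangle=-\tfrac\tau2\|Q\|^2 .
\end{gather*}
These give $L_q^{-1}P_0Q=\frac{1-\rho}2\,x\cdot\nabla Q-\frac\rho{2q}Q$, and then
\begin{equation}\label{Gam}
\frac{\Gamma(q)}{\|Q\|^2}=\tau+\frac{(1-\rho)(\tau+3\rho)}4+\frac{\rho(\tau+\rho)}{2q}=-\frac{\Pi(\rho)}4 .
\end{equation}

We claim that $\zeta_0$ is regular if $\zeta_0=0$ or $\Gamma(\zeta_0)\ne0$. For $\mu\ne0$ put $u=\mu w$. Then (\ref{uv}) becomes
\begin{equation}\label{wv}
(L_\zeta+zK)w=Pv,\qquad L_0v=z(Pw-Kv).
\end{equation}
Pairing the second equation with $Q$ gives $\langle Q,Pw-Kv\rangle=0$. Suppose there are solutions with $0\ne z\to0$, $\zeta\to\zeta_0$ and $\|v\|_{H^1}+\|w\|_{H^1}=1$. Multiplication by $V$ is compact from $H^1$ to $H^{-1}$. So (\ref{wv}) gives a subsequence along which first $v$, and then $w$, converges in $H^1$. The nonzero limit satisfies
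\[
v=cQ,\qquad L_{\zeta_0}w=cP_0Q,\qquad \langle P_0Q,w\rangle=c\|\nabla Q\|^2 .
\]
If $\zeta_0>0$, this forces $c\ne0$ and $\Gamma(\zeta_0)=0$. If $\zeta_0=0$, pairing the middle equation with $Q$ gives $c=0$. Then $w$ is a multiple of $Q$, and the last equation gives $w=0$, a contradiction. The claim is proved.

\medskip\noindent\emph{The case $\mathcal N'\le0$.} By (\ref{Pi}) and (\ref{Gam}), $\Gamma(q)\ge0$. So $\Gamma>0$ on $(0,q)$, and every point of $[0,q)$ is regular. As before, $n_0(q)=0$. The solution is spectrally stable.

\medskip\noindent\emph{The case $\mathcal N'>0$.} Now $\Gamma$ has a single zero $\zeta_*\in(0,q)$. The count $n_0$ vanishes on $[0,\zeta_*]$ and is constant on $(\zeta_*,q]$. Near $(z,\zeta)=(0,\zeta_*)$ we eliminate $w$ from (\ref{wv}):
\[
L_0v+z\big(K-P(L_\zeta+zK)^{-1}P\big)v=0 .
\]
The operator in brackets is holomorphic in $(z,\zeta)$, as a map from $H^1$ to $H^{-1}$. Solve for the part of $v$ orthogonal to $Q$, and project on $Q$. This gives a scalar equation $z\widetilde\Gamma(z,\zeta)=0$. The function $\widetilde\Gamma$ is holomorphic, it is real for real arguments, and $\widetilde\Gamma(0,\zeta)=\Gamma(\zeta)$.

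Since $\Gamma'(\zeta_*)\ne0$, the zeros of $\widetilde\Gamma$ form a graph $\zeta=\Xi(z)$. Here $\Xi$ is holomorphic and real on the real axis. By Proposition \ref{P1}, the equation $\Xi(z)=\zeta$ has no small nonreal solutions for real $\zeta$ near $\zeta_*$. This is possible only if $\Xi'(0)\ne0$. There are no negative solutions for $\zeta<\zeta_*$, so $\Xi'(0)<0$.

Thus for $\zeta$ slightly above $\zeta_*$ there is exactly one small negative solution $z$. Since $n_0(\zeta_*)=0$, the point $i\sqrt{-z}$ is then the only zero of $d_0$ in the upper half-plane. In particular $n_0\ge1$ on $(\zeta_*,q]$.

List the zeros $\mu_i$ in the upper half-plane with multiplicity. The function $\sum_{i<j}(\mu_i-\mu_j)^2$ is real-analytic on $(\zeta_*,q]$, since power sums of zeros are contour integrals. It vanishes near $\zeta_*$, and hence identically. All the $\mu_i$ are imaginary, so they coincide. At $\zeta=q$ the nonreal spectrum is therefore a single pair $\pm iy$.

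\medskip\noindent\emph{The frequency $\omega=0$.} Since $\Pi(1)<0$, there are no nonreal zeros for $\rho$ slightly above $1$. By Lemma \ref{L1} and Hurwitz's theorem, there are none at $\rho=1$. This completes the proof of Theorem \ref{T1}.

\section{Oscillatory instabilities for $\omega<0$}\label{S7}

We now fix $\rho\in(0,1)$ and vary $q\in(0,1]$. The idea is to let a bound state of $a$ cross the threshold $\mu=1$, where $b$ begins to radiate. Bifurcation from such a threshold is the mechanism found numerically for one-dimensional gap solitons in \cite{BPZ}.

\medskip\noindent\emph{Bounds on the potential.} By uniqueness, radial nondegeneracy and the implicit function theorem, $V$ depends continuously on $q$ in $L^\infty$. We also need
\begin{equation}\label{Vb}
q^2r^2V(r)\le C_0,\qquad \liminf_{q\to0}V(r)\ge1\quad\text{for each }r,
\end{equation}
with $C_0$ independent of $q$.

Test the inequality $L_q\ge0$ in the sector $\ell=1$ with the first Dirichlet eigenfunction on $(0,r)$. Since $V$ decreases, this gives
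\begin{equation}\label{V1}
(1+2q)V(r)\le1+c/r^2
\end{equation}
with an absolute constant $c$. We have $V(0)>1$, because $\int VQ^2=(1+\tau)\|Q\|^2$. By (\ref{V1}), the radius $r_0$ at which $V=1$ satisfies $r_0^2\le c/(2q)$.

The function $y=rQ$ solves $y''=(1-V)y$. The quantity $y'^2-(1-V)y^2$ has derivative $V'y^2\le0$ and tends to zero, so it is nonnegative. For $r>r_0$ the function $y$ is convex and decays, so $-y'/y\ge\sqrt{1-V}$. Hence $-V'\ge2qV\sqrt{1-V}$, and integration gives
\begin{equation}\label{V2}
V(r)\le\sech^2\big(q(r-r_0)\big),\qquad r\ge r_0 .
\end{equation}
The first part of (\ref{Vb}) follows from (\ref{V1}) and (\ref{V2}).

For the second part, split $\int VQ^2$ at $|x|=r$. Use (\ref{V1}) and Hardy's inequality inside, and monotonicity outside. The result is
\[
1+\tau\le4(r^2+c)\tau+V(r),
\]
and $\tau\to0$ as $q\to0$.

\medskip\noindent\emph{Choice of $\ell$ and $q$.} Fix $\ell$ with $\ell(\ell+1)\ge4C_0/\rho$. Then $q^2V\le\frac\rho4A$. Let $e(q)$ be the bottom of the spectrum of $A-2(1+q)V$. It is continuous in $q$. By (\ref{Vb}),
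\[
e(1)=0,\qquad \limsup_{q\to0}e(q)\le-2 .
\]
Let $q_0$ be the largest $q\in(0,1)$ with $e(q)=-2(1-\rho)$. Let $a_0>0$ be the corresponding normalized ground state.

\medskip\noindent\emph{Reduction to a scalar equation.} Take $\theta=1$, $\zeta=q$, and $(\mu,q)$ near $(1,q_0)$ with $\Im\mu\ge0$. Put
\[
E=(1-\mu)V^{1/2}G_{k_2}V^{1/2},\qquad \Sigma=E\big(I-(1+q)E\big)^{-1}.
\]
The second component of (\ref{LS}) gives $V^{1/2}b=q\Sigma V^{1/2}a$. The first equation of (\ref{ode}) becomes $\mathcal M(\mu,q)a=0$, where
\[
\mathcal M=A-k_1^2-(1+\mu)\big[(1+q)V+q^2V^{1/2}\Sigma V^{1/2}\big].
\]
By (\ref{G}) and (\ref{V2}), $\mathcal M-A$ is bounded and norm continuous in $(\mu,q)$. It is holomorphic for $\Im\mu>0$. At $\mu=1$,
\[
\mathcal M(1,q)=A-2(1+q)V+2(1-\rho).
\]
So $\mathcal M$ has a simple eigenvalue $m(\mu,q)$ near $0$, with a continuous normalized eigenvector $a(\mu,q)$ that equals $a_0$ at $(1,q_0)$. Moreover $m(1,q_0)=0$, and $m(1,q)>0$ for $q>q_0$.

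Pair the eigenvalue equation with $a(1,q)$. As $(\mu,q)\to(1,q_0)$ we obtain
\begin{equation}\label{slope}
m(\mu,q)=m(1,q)-\big(s_0+o(1)\big)(\mu-1),
\end{equation}
where, with $V$ taken at $q_0$,
\[
s_0=3\rho-1+(1+q_0)\langle a_0,Va_0\rangle-2q_0^2\langle Va_0,G_0Va_0\rangle .
\]
The equation for $a_0$ gives $(1+q_0)\langle a_0,Va_0\rangle=\frac12\langle a_0,Aa_0\rangle+1-\rho$. The inequality $q_0^2V\le\frac\rho4A$ gives $q_0^2\|V^{1/2}G_0V^{1/2}\|\le\rho/4$. Therefore
\[
s_0\ge\tfrac12\langle a_0,Aa_0\rangle+2\rho-\tfrac\rho4\big(\langle a_0,Aa_0\rangle+2\big)>0 .
\]

For real $\mu\le1$ the operator $\mathcal M$ is self-adjoint, so $m$ is real. For real $\mu>1$ put $\psi=(I-(1+q)E)^{-1}V^{1/2}a(\mu,q)$. Since $\Im G_{k_2}(r,s)=k_2^{-1}\hat\jmath(k_2r)\hat\jmath(k_2s)$,
\begin{equation}\label{fgr}
\Im m=-(1+\mu)q^2\,\Im\langle\psi,E\psi\rangle
=\frac{q^2(\mu^2-1)}{k_2}\left|\int_0^\infty\hat\jmath(k_2r)V^{1/2}\psi\,dr\right|^2 .
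\end{equation}
After division by $k_2^{\ell+1}$, the integral tends to a positive multiple of $\int r^{\ell+1}Va_0\,dr>0$ as $(\mu,q)\to(1,q_0)$. So $\Im m>0$ for real $\mu>1$ near this point.

\medskip\noindent\emph{Existence of a complex zero.} Choose $\epsilon\in(0,1)$ so small that these conclusions hold for $|\mu-1|\le\epsilon$ and $|q-q_0|\le\epsilon$, with the $o(1)$ in (\ref{slope}) at most $s_0/10$ in modulus. Then choose $q>q_0$ in this range, with $q<1$ and $m(1,q)<s_0\epsilon/10$. Follow $m$ around the upper half-disc of radius $\epsilon$ centred at $1$:
\begin{itemize}
\item On $[1-\epsilon,1]$ it is positive, by (\ref{slope}).
\item On $(1,1+\epsilon]$ it lies in the open upper half-plane, by (\ref{fgr}).
\item On the arc $\mu=1+\epsilon e^{it}$, $0\le t\le\pi$, it equals $-s_0\epsilon e^{it}$ with relative error at most $1/5$.
\end{itemize}
Its argument thus increases by $2\pi$, and $m$ has a zero inside the half-disc. At this zero $\Im k_2>0$, so $b$ belongs to the domain of $A$, as does $a$. Hence $(1+\omega)\mu$ is an eigenvalue of $\mathcal H$ with positive real and imaginary parts. Finally, $\mathcal N'(\omega)<0$ by (\ref{Pi}). Theorem \ref{T2} is proved.

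\section{Conclusion}

Under the necessary sign condition (\ref{sign}), the optical NDE have smooth leptons of finite energy at every frequency in the gap. In the Kerr case, and in the notation of (\ref{stat}), those with $-\nu_2/(\delta\nu_1)\ge1$ are spectrally stable exactly when
\[
1\le-\frac{\nu_2}{\delta\nu_1}\le3+2\sqrt6 .
\]
The two directions of the spin behave in the same way. The stable range reaches far from the nonrelativistic limit: at $\omega=0$ the lower spinor carries three quarters of the charge. For general powers, the frequencies at which the VK condition always decides spectral stability are exactly those with $\omega\ge0$.

Several questions remain. We have not proved nonlinear stability. We have not decided the Kerr case for $\omega<0$, since Theorem \ref{T2} uses smaller powers. The argument also depends on the nonlinearity acting on one spinor, and it makes no claim about the Soler model or the full vector Maxwell equations.

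\end{document}
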